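\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Newt}{\operatorname{Newt}}
\newcommand{\dd}{\,\mathrm d}

\title{The Mathieu Property for Compact Homogeneous Spaces\\
and Reynolds Operators}
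\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a compact group, not assumed connected or Lie, let $H$ be a closed
subgroup, and let $\cI_X$ be the invariant integral on the algebra $\cR(X)$ of
representative functions on $X=G/H$.  We prove that $\ker\cI_X$ is a
Mathieu--Zhao subspace if and only if $H$ contains the commutator subgroup of
the identity component of $G$.  For Lie groups this says that $X$ is a finite
disjoint union of tori.  Long's recent classification is the case in which $G$
is a connected Lie group and $H$ is trivial.  We also determine all
Mathieu--Zhao subspaces of $\cR(X)$ defined by finitely many Fourier
conditions, and all actions of compact or complex reductive groups on
commutative algebras whose Reynolds operator has a Mathieu--Zhao kernel.  On an
affine variety, this happens exactly when the semisimple part of the group
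fixes every closed orbit pointwise.  The counterexamples come from one formula,
which turns any highest-weight vector $Q$ of positive weight into a function
$P$ with
\[
 \cI_X(P^m)=0,\qquad
 \cI_X(Q^sP^m)=\binom{m-1}{s-1}\cI_X(|Q|^{2m})
 \qquad(m,s\geq1).
\]
The positive results are reduced, by a Frobenius congruence, to the theorem of
Duistermaat and van der Kallen.
\end{abstract}

\begin{center}
\begin{minipage}{0.92\textwidth}
\small
\noindent\textit{2020 Mathematics Subject Classification.}
43A85, 22C05, 22E46, 13A50, 14L30
\end{minipage}
\end{center}

\section{Introduction}

Mathieu \cite{Mathieu1997} conjectured that if all positive powers of a
representative function $f$ on a compact connected Lie group have integral
zero, then so does $hf^m$, for each representative function $h$ and all large
$m$.  In Zhao's terminology \cite{Zhao2010,Zhao2012}, the kernel of the Haar
integral should be a Mathieu subspace.  The same question can be asked about
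the Reynolds operator of a reductive group acting on an affine variety
\cite[Conjecture~2.3]{DEZ2017}.  Mathieu showed that his conjecture for a group
implies this statement for all of its actions
\cite[Corollary~1.7]{Mathieu1997}.

The conjecture holds for tori, by a theorem of Duistermaat and van der Kallen
\cite{DvK1998}.  For the circle, van den Essen and Schoone \cite{EssenSchoone}
extended that theorem to functionals that vanish on all but finitely many
monomials.  The group $SU(2)$ was studied in
\cite{DingsKoelink2015,MugerTuset}.  In 2026 Long gave counterexamples for
Gaussian measures \cite{LongGaussian} and for $SU(2)$ \cite{LongSU2}, and then
proved that a compact connected Lie group satisfies the conjecture only if it
is a torus \cite{Long2026}.  That paper leaves open the classification for
disconnected groups and for homogeneous spaces with nonnormal stabilizer.

Neither half of Long's theorem extends formally.  A counterexample on $G$ need
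not descend to $G/H$.  The construction in \cite{Long2026} pulls a fixed
polynomial back along an $SU(2)$-equivariant map to $\C^2$ (or, through the
Hopf map, to $\R^3$), and on the real projective plane or the Poincar\'e
homology sphere every such map is zero.  On the positive side, the integral
over a disconnected group such as $O(2)$ is a sum of constant terms, and
cancellation between the components has to be excluded.  In this paper we
resolve both points and classify all compact homogeneous spaces and all
Reynolds operators.

Throughout, $G$ is a compact Hausdorff group, $G^0$ is its identity component,
and
\[
 S=\overline{[G^0,G^0]},
\]
a closed normal subgroup of $G$.  Let $H\subseteq G$ be a closed subgroup and
put $X=G/H$.  We write $\cR(X)$ for the algebra of continuous complex functions
on $X$ whose translates span a finite-dimensional space, and $\cI_X$ for
integration against the invariant probability measure.  We call $X$
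\emph{toral} if $S\subseteq H$, or equivalently if $S$ acts trivially on $X$.

\begin{theorem}[Classification of homogeneous spaces]\label{thm:classification}
For every compact group $G$ and closed subgroup $H$, the following are
equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\ker\cI_X$ is a Mathieu subspace of $\cR(X)$;
\item $X$ is toral.
\end{enumerate}
If $G$ is a Lie group, they are also equivalent to
\begin{enumerate}[label=\textup{(\roman*)},start=3]
\item every component of $X$ is diffeomorphic to a torus, possibly a point.
\end{enumerate}
In particular, the kernel of the Haar integral on a compact group $G$ is a
Mathieu subspace if and only if $G^0$ is abelian.
\end{theorem}

The dichotomy persists if one inserts a density, or imposes finitely many
further moment conditions.  For a finite-dimensional subspace
$\cV\subseteq\cR(X)$, put
\[
 M_\cV=\{f\in\cR(X):\cI_X(\rho f)=0\text{ for all }\rho\in\cV\}.
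\]
These are exactly the subspaces that contain all but finitely many isotypic
components of $\cR(X)$.  The constants $\cV=\C$ give $\ker\cI_X$.

\begin{theorem}[Finitely many Fourier conditions]\label{thm:cofinite}
Let $\cV\neq0$.  Then $M_\cV$ is a Mathieu subspace of $\cR(X)$ if and only if
$X$ is toral and
\begin{equation}\label{eq:idempotent}
 e\,\cR(X)\subseteq M_\cV\qquad\text{for every idempotent }e\in M_\cV.
\end{equation}
For connected $X$, condition \eqref{eq:idempotent} says that $1\notin M_\cV$.
\end{theorem}

Transitivity can be dropped as well.  By a \emph{$G$-algebra} we mean a
commutative unital $\C$-algebra $A$ on which $G$ acts by automorphisms, and
which is a sum of finite-dimensional continuous representations.  Its Reynolds
operator is
\[
 \cI_A:A\longrightarrow A^G,\qquad \cI_A(a)=\int_G ga\dd g.
\]
Let $J_A$ be the ideal generated by all $sa-a$ with $s\in S$ and $a\in A$.

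\begin{theorem}[Classification of Reynolds operators]\label{thm:reynolds}
For every compact group $G$ and $G$-algebra $A$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\ker\cI_A$ is a Mathieu subspace of $A$;
\item every element of $J_A\cap A^G$ is nilpotent.
\end{enumerate}
If $G$ is a Lie group with complexification $G_\C$ and $A$ is finitely
generated, they are also equivalent to
\begin{enumerate}[label=\textup{(\roman*)},start=3]
\item $S$ fixes pointwise every closed $G_\C$-orbit in the maximal spectrum of
$A$.
\end{enumerate}
\end{theorem}

Every complex reductive group is of the form $G_\C$, so this decides
\cite[Conjecture~2.3]{DEZ2017} for each individual action.  The algebra $A$ is
not assumed to be reduced.

The counterexamples are explicit, and the Pascal rows found in \cite{Long2026}
appear on every nontoral space.  Binomial coefficients $\binom{m-1}{s-1}$ with
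$s>m$ are zero.

\begin{theorem}[Marker tower on nontoral spaces]\label{thm:tower}
Suppose that $X$ is not toral, and let $\cV\subseteq\cR(X)$ be
finite-dimensional.  There exist $P,Q\in\cR(X)$ with $Q\neq0$, and an integer
$d\geq1$, such that
\begin{equation}\label{eq:tower}
 \cI_X(P^m)=0,\qquad
 \cI_X(Q^sP^m)=\binom{m-1}{s-1}\cI_X(|Q|^{2m})
 \qquad(m,s\geq1),
\end{equation}
and $P^m\in M_\cV$ for all $m\geq d$.
\end{theorem}

The argument has four parts.  Section~\ref{sec:pair} builds a counterexample
from a highest-weight vector in any algebra with an $\mathfrak{sl}_2$-action.
It uses only integration by parts, and no knowledge of the distribution of the
functions involved.  Long's formulas are its specializations to weights $1$ and
$2$, and they were the model for it.  Section~\ref{sec:nontoral} applies the
construction to homogeneous spaces.  Section~\ref{sec:toral} separates the
components of a toral space by reduction modulo primes.  The congruence used
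there is an iterated form of one due to Bostan, Straub and Yurkevich
\cite[Lemma~3.1]{BSY2023}; Frobenius is also combined with \cite{DvK1998} in
Wilson's work on Gaussian moments \cite{Wilson2026}.
Section~\ref{sec:reynolds} passes from orbits to arbitrary algebras.

We refer to \cite{BrockerTomDieck1985,HofmannMorris} for the structure of
compact groups and to \cite{PopovVinberg} for invariant theory.  Beyond such
standard material, the only result we use without proof is
Theorem~\ref{thm:dvdk}.

\section{Mathieu subspaces and Lie quotients}

\begin{definition}
A linear subspace $M$ of a commutative unital $\C$-algebra $A$ is a
\emph{Mathieu subspace}, or \emph{Mathieu--Zhao subspace}, if for all
$f,h\in A$,
\[
 f^m\in M\ \text{ for all }m\geq1
 \quad\Longrightarrow\quad
 hf^m\in M\ \text{ for all large }m.
\]
\end{definition}

Taking $f$ idempotent shows that \eqref{eq:idempotent} is necessary for
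$M_\cV$ to be a Mathieu subspace.  This use of idempotents is standard; see
\cite{Zhao2012}.

The algebra $\cR(X)$ is closed under complex conjugation and separates the
points of $X$.  If $N$ is a closed normal subgroup such that $G/N$ is a Lie
group, then $X_N=G/HN$ is a homogeneous space of $G/N$.  Pullback identifies
$\cR(X_N)$ with a subalgebra of $\cR(X)$ and preserves integrals.

\begin{lemma}[Reduction to Lie groups]\label{lem:lie}
The image of $S$ in $G/N$ is the commutator subgroup of $(G/N)^0$.  Every
finite subset of $\cR(X)$ lies in some $\cR(X_N)$, and $N$ can be chosen so
that $X_N$ is toral if and only if $X$ is.
\end{lemma}

\begin{proof}
A continuous surjection of compact groups maps identity component onto identity
component, and the commutator subgroup of a compact connected Lie group is
closed.  This gives the first assertion, and shows that all $X_N$ are toral if
$X$ is.  Given a finite subset, let $N$ be the kernel of the representation of
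$G$ on the span of its translates.  If $X$ is not toral, first add to the
subset a function that is not fixed by $S$.
\end{proof}

When $G$ is a Lie group, $S$ is connected and semisimple, and we write $Z$ for
the identity component of the center of $G^0$.  Thus $Z$ is a torus and
$G^0=ZS$.

\begin{lemma}[Toral manifolds]\label{lem:topology}
If $G$ is a Lie group, then $X$ is toral if and only if each of its components
is diffeomorphic to a torus.
\end{lemma}

\begin{proof}
The components are the $G^0$-orbits.  If $X$ is toral they are $Z$-orbits,
hence tori.  Conversely, let $x$ be the base point and suppose that $G^0x$ is
diffeomorphic to a torus.  It fibers over the torus $G^0/S(H\cap G^0)$ with
fiber $Sx$.  By the homotopy sequence, $\pi_k(Sx)=0$ for $k\geq2$, and
$\pi_1(Sx)$ is torsion-free.  The latter group is also finite, because
$\pi_1(S)$ and $\pi_0(S\cap H)$ are.  So $Sx$ is a contractible closed
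manifold, that is, a point.  Hence $S\subseteq H$.
\end{proof}

\section{The universal highest-weight pair}\label{sec:pair}

In this section $A$ is a commutative unital $\C$-algebra with derivations
$E,F,D$ satisfying
\[
 [D,E]=2E,\qquad[D,F]=-2F,\qquad[E,F]=D,
\]
and $A$ is a sum of finite-dimensional $\mathfrak{sl}_2$-modules.  Then $E$ is
locally nilpotent and $A$ is graded by the eigenvalues of $D$, which we call
\emph{weights}.  Let $\lambda$ be a linear map from $A$ to some vector space,
such that
\begin{equation}\label{eq:invariance}
 \lambda\circ E=0,\qquad\lambda\circ D=0.
\end{equation}
The second condition says that $\lambda$ kills every element of nonzero weight.

Fix an integer $n\geq1$ and elements $u,v\in A$ with
\begin{equation}\label{eq:uv}
 Eu=0,\qquad Du=nu,\qquad Dv=-nv.
\end{equation}
Put $w=Fu/n$.  Then $w$ has weight $n-2$, and $Ew=(FE+D)u/n=u$.  Define
\[
 \Theta(a)=\sum_{k\geq0}\frac{w^k}{k!}\,E^ka\qquad(a\in A).
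\]
The sum is finite.  The map $\Theta$ is an algebra endomorphism of $A$, since
it is the homomorphism $\exp(tE):A\to A[t]$ followed by the substitution $t=w$.
Its $k$th term raises weights by $kn$, and
\begin{equation}\label{eq:theta-uw}
 \Theta(u)=u,\qquad\Theta(w)=(1+u)w.
\end{equation}
Our pair is
\begin{equation}\label{eq:pair}
 \boxed{P=(1+u)\,\Theta(v),\qquad Q=u.}
\end{equation}

The next lemma says that $1+u$ behaves as the Jacobian of $\Theta$.  It is an
identity of the kind that underlies Lagrange inversion, which is also how the
examples in \cite{LongGaussian} were found.

\begin{lemma}[Change of variables]\label{lem:change}
For every $a\in A$,
\begin{equation}\label{eq:change}
 \lambda\bigl((1+u)\Theta(a)\bigr)=\lambda(a).
\end{equation}
\end{lemma}

\begin{proof}
By the Leibniz rule and $Ew=u$,
\begin{align*}
 E\Bigl(\sum_{k\geq0}\frac{w^{k+1}}{(k+1)!}E^ka\Bigr)
 &=u\sum_{k\geq0}\frac{w^k}{k!}E^ka
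  +\sum_{k\geq0}\frac{w^{k+1}}{(k+1)!}E^{k+1}a\\
 &=(1+u)\Theta(a)-a.
\end{align*}
Now apply $\lambda$.
\end{proof}

\begin{theorem}[Highest-weight coefficient identity]\label{thm:coefficient}
For every $m\geq1$ and $\Phi\in\C[t]$,
\begin{equation}\label{eq:coefficient}
 \lambda\bigl(\Phi(Q)P^m\bigr)
 =\Bigl([t^m]\,\Phi(t)(1+t)^{m-1}\Bigr)\,\lambda(u^mv^m),
\end{equation}
where $[t^m]$ denotes the coefficient of $t^m$.  In particular,
\begin{equation}\label{eq:pascal}
 \lambda(P^m)=0,\qquad
 \lambda(Q^sP^m)=\binom{m-1}{s-1}\lambda(u^mv^m)\qquad(m,s\geq1).
\end{equation}
\end{theorem}

\begin{proof}
Since $\Theta$ is multiplicative and fixes $u$,
\[
 \Phi(Q)P^m=(1+u)\,\Theta\bigl(\Phi(u)(1+u)^{m-1}v^m\bigr).
\]
By Lemma~\ref{lem:change}, the left side of \eqref{eq:coefficient} equals
$\lambda\bigl(\Phi(u)(1+u)^{m-1}v^m\bigr)$.  The monomial $u^jv^m$ has weight
$(j-m)n$, so only $j=m$ contributes.  The choices $\Phi=1$ and $\Phi=t^s$ give
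\eqref{eq:pascal}.
\end{proof}

The pure moments also vanish against any density that is small relative to $n$
and $m$, in the following sense.

\begin{proposition}[Moments with a density]\label{prop:density}
Let $\rho\in A$ have all its weights in the open interval $(-n,n)$, and let
$d\geq1$ satisfy $E^d\rho=0$.  Then $\lambda(\rho P^m)=0$ for all $m\geq d$.
\end{proposition}

\begin{proof}
All weights occurring in $P$ are multiples of $n$.  Hence only the weight-zero
component of $\rho$ contributes to $\lambda(\rho P^m)$.  That component is also
killed by $E^d$, so we may assume that $\rho$ has weight zero.  Put
\[
 \sigma=\sum_{k=0}^{d-1}\frac{(-w)^k}{k!}\,(1+u)^{d-1-k}E^k\rho.
\]
Since $w^kE^k\rho$ has weight $kn$, every weight of $\sigma$ is at most
$(d-1)n$.  By \eqref{eq:theta-uw}, $E^d\rho=0$, and the binomial theorem,
\[
 \Theta(\sigma)
 =(1+u)^{d-1}\sum_{k,l\geq0}\frac{(-w)^kw^l}{k!\,l!}E^{k+l}\rho
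 =(1+u)^{d-1}\rho.
\]
For $m\geq d$ it follows that
$\rho P^m=(1+u)\,\Theta\bigl((1+u)^{m-d}\sigma v^m\bigr)$, and
Lemma~\ref{lem:change} gives
\[
 \lambda(\rho P^m)=\lambda\bigl((1+u)^{m-d}\sigma v^m\bigr).
\]
Every weight in the last argument is at most $(m-d)n+(d-1)n-mn=-n$.  So the
right side is zero.
\end{proof}

\begin{remark}[Weights one and two]\label{rem:long}
On the sphere $S^2$, choose coordinates with $uv+\tau^2=1$ and $v=\bar u$, such
that $Eu=0$, $E\tau=u$ and $Ev=-2\tau$.  Then $n=2$ and $w=\tau$, and
\eqref{eq:pair} reads
\[
 P=(1+u)\bigl(v-(2+u)\tau^2\bigr).
\]
This is the Hopf polynomial of \cite{Long2026}, and \eqref{eq:coefficient}
becomes Theorem~3.1 of that paper, whose constant $c_m$ is
$\cI_{S^2}(|u|^{2m})$.  Up to scaling, the same expression on $\R^3$ is the
quartic of \cite{LongGaussian}.  The function $(1+c)(b+ad)$ on $SU(2)$ from
\cite{LongSU2} is the case $n=1$, with $u=c$, $w=a$, $v=b$ and $Eb=d$.
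\end{remark}

\section{Transfer to nontoral homogeneous spaces}\label{sec:nontoral}

A homomorphism $SU(2)\to G$ makes $\mathfrak{sl}_2$ act by derivations on every
$G$-algebra $A$, and $\cI_A$ satisfies \eqref{eq:invariance}.  This applies in
particular to $A=\cR(X)$ and $\cI_X$.

\begin{lemma}[Highest-weight functions]\label{lem:highest}
Let $G$ be a Lie group and suppose that $X$ is not toral.  There is a
homomorphism $SU(2)\to G$ for which $\cR(X)$ contains nonzero functions $u$ with
$Eu=0$ and $Du=nu$, with $n\geq1$ arbitrarily large.  The conjugate $\bar u$
has weight $-n$.
\end{lemma}

\begin{proof}
The group $S$ is generated by its root subgroups, which are images of $SU(2)$.
One of them acts nontrivially on $X$, hence on $\cR(X)$.  So $\cR(X)$ contains
a highest-weight vector of positive weight.  Its powers are nonzero
highest-weight vectors of arbitrarily large weight.  The last assertion holds
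because $iD$ is a real vector field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
By Lemma~\ref{lem:lie} we may assume that $G$ is a Lie group.  Enlarging $\cV$,
we may assume that it is $G$-stable.  Take the homomorphism from
Lemma~\ref{lem:highest}.  Choose $d\geq1$ with $E^d\cV=0$, and choose $u$ whose
weight $n$ exceeds the absolute value of every weight of $\cV$.  Form the pair
\eqref{eq:pair} with $v=\bar u$.  Then \eqref{eq:tower} is \eqref{eq:pascal},
and $P^m\in M_\cV$ for $m\geq d$ by Proposition~\ref{prop:density}.
\end{proof}

The multiplier $Q$ is detected by the constant density, which need not belong
to $\cV$.  An averaging argument removes this difficulty.

\begin{corollary}[The nontoral direction]\label{cor:nontoral}
If $X$ is not toral and $\cV\neq0$, then $M_\cV$ is not a Mathieu subspace.
\end{corollary}

\begin{proof}
Let $\cW$ be the span of the translates of $\cV$, and take $P,Q,d$ from
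Theorem~\ref{thm:tower} applied to $\cW$.  The subspace $M_\cW$ is $G$-stable
and contained in $M_\cV$.  Hence, for every $g\in G$, all positive powers of
$gP^d$ lie in $M_\cV$.

Suppose that $M_\cV$ is a Mathieu subspace, and fix $0\neq\rho\in\cV$.  Using
the multiplier $\bar\rho\cdot gQ$ and the invariance of $\cI_X$, we find for
each $g\in G$ that
\begin{equation}\label{eq:translate}
 \cI_X\bigl((g^{-1}|\rho|^2)\,QP^{dm}\bigr)=0
 \qquad\text{for all large }m.
\end{equation}
The average of the translates of $|\rho|^2$ is a positive constant, and it lies
in their finite-dimensional span.  So $1$ is a linear combination of finitely
many functions $g^{-1}|\rho|^2$.  By \eqref{eq:translate},
$\cI_X(QP^{dm})=0$ for large $m$.  But
$\cI_X(QP^{dm})=\cI_X(|Q|^{2dm})>0$ by \eqref{eq:tower}.
\end{proof}

\begin{remark}[Two examples]
In the coordinates of Remark~\ref{rem:long}, the highest-weight vector $u^2$
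has weight $4$, and its companion $w$ is $u\tau$.  This gives the even function
\[
 P=(1+u^2)\bigl(v-2u\tau^2-u^3\tau^2\bigr)^2,
\]
a counterexample on the real projective plane, with $Q=u^2$.  On the Poincar\'e
homology sphere one can take for $Q$ Klein's icosahedral form of degree $12$,
evaluated on the first row of a matrix in $SU(2)$.
\end{remark}

\section{The toral direction and completion of the classification}
\label{sec:toral}

Let $L=\C[x_1^{\pm1},\ldots,x_r^{\pm1}]$.  For $f\in L$, write $\CT(f)$ for the
constant term and $\Newt(f)$ for the convex hull of the exponents occurring in
$f$, with $\Newt(0)=\emptyset$.

\begin{theorem}[Duistermaat--van der Kallen \cite{DvK1998}]\label{thm:dvdk}
If $f\in L$ and $\CT(f^m)=0$ for all $m\geq1$, then $0\notin\Newt(f)$.
\end{theorem}

Since $\Newt(hf^m)\subseteq\Newt(h)+m\Newt(f)$, we have for every $h\in L$
\begin{equation}\label{eq:escape}
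 0\notin\Newt(f)\quad\Longrightarrow\quad
 \CT(hf^m)=0\ \text{ for all large }m.
\end{equation}
The following proposition controls cancellation among several constant terms.

\begin{proposition}[Separation of components]\label{prop:separation}
Let $f_1,\ldots,f_\ell,\rho_1,\ldots,\rho_\ell\in L$ satisfy
\[
 \sum_{i=1}^\ell\CT(\rho_if_i^m)=0\qquad(m\geq1).
\]
Then, for every $n\geq1$ and every $a\in\C\setminus\{0\}$,
\begin{equation}\label{eq:separation}
 \sum_{i\,:\,\CT(f_i^n)=a}\CT(\rho_i)=0.
\end{equation}
\end{proposition}

\begin{proof}
Put $\varphi_i=f_i^n$, $a_i=\CT(\varphi_i)$ and $b_i=\CT(\rho_i)$.  Choose an
integer $c\geq1$ that bounds the absolute value of every coordinate of every
exponent occurring in the $\varphi_i$ and $\rho_i$.  Let $B\subseteq\C$ be the
ring generated by $1/c!$ and the coefficients of these Laurent polynomials.
It is a domain finitely generated over $\Z$.  Hence its residue fields at
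maximal ideals are finite, and its maximal ideals intersect in zero.

Let $\mathfrak m$ be a maximal ideal and $q=|B/\mathfrak m|$.  Then $q>c$,
because $c!$ is a unit.  Modulo $\mathfrak m$ we have
$\varphi_i(x)^q\equiv\varphi_i(x^q)$.  Therefore, for $k\geq1$,
\[
 \rho_i\,\varphi_i^{\,q+q^2+\cdots+q^k}
 \equiv\rho_i(x)\,\varphi_i(x^q)\,\varphi_i(x^{q^2})\cdots\varphi_i(x^{q^k})
 \pmod{\mathfrak m}.
\]
An exponent on the right has the form
$\alpha_0+q\alpha_1+\cdots+q^k\alpha_k$, where all coordinates of the
$\alpha_j$ are smaller than $q$ in absolute value.  If it is zero, reduction
modulo $q$ gives $\alpha_0=0$, and by induction every $\alpha_j=0$.  So the
constant term on the right is $b_ia_i^k$.

The hypothesis with $m=n(q+\cdots+q^k)$ now gives
$\sum_ib_ia_i^k\in\mathfrak m$.  This sum does not depend on $\mathfrak m$, so
\[
 \sum_{i=1}^\ell b_ia_i^k=0\qquad(k\geq1).
\]
The sequences $(a^k)_{k\geq1}$, for distinct nonzero $a$, are linearly
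independent.  This proves \eqref{eq:separation}.
\end{proof}

Now let $G$ be a Lie group and let $X$ be toral.  The components of $X$ are
$Z$-orbits $Zp_1,\ldots,Zp_\ell$.  They are permuted transitively by $G$, so
each has measure $1/\ell$.  Identify $\cR(Z)$ with $L$, where $r=\dim Z$.  For
$f\in\cR(X)$ put $f_i(z)=f(zp_i)$.  Then $f_i\in L$ and
\begin{equation}\label{eq:components}
 \cI_X(f)=\frac1\ell\sum_{i=1}^\ell\CT(f_i).
\end{equation}
The indicator function of any union of components is $G^0$-invariant, and so
belongs to $\cR(X)$.

\begin{proposition}[Newton polytopes on a toral space]\label{prop:newton}
In this setting, assume that $\cV$ satisfies \eqref{eq:idempotent} and that
$f^m\in M_\cV$ for all $m\geq1$.  If $\rho_j\neq0$ for some $\rho\in\cV$, then
$0\notin\Newt(f_j)$.
\end{proposition}

\begin{proof}
Suppose that $0\in\Newt(f_j)$.  By Theorem~\ref{thm:dvdk} there is an $n\geq1$
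with $a=\CT(f_j^n)\neq0$.  Let $e$ be the indicator function of the union of
those components $Zp_i$ for which $\CT(f_i^n)=a$.  By \eqref{eq:components} and
Proposition~\ref{prop:separation}, applied to each element of $\cV$, we have
$e\in M_\cV$.  Then \eqref{eq:idempotent} gives $e\bar\rho\in M_\cV$, so
$\cI_X(e|\rho|^2)=0$.  This is impossible, since $e=1$ on $Zp_j$ and $\rho$ is
not identically zero there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cofinite}]
Condition \eqref{eq:idempotent} is necessary, and $X$ must be toral by
Corollary~\ref{cor:nontoral}.  Conversely, assume both conditions.  Let
$f,h\in\cR(X)$, with $f^m\in M_\cV$ for all $m\geq1$.  By Lemma~\ref{lem:lie},
$f$, $h$ and $\cV$ lie in $\cR(X_N)$ for a toral $X_N$, and
\eqref{eq:idempotent} is inherited by this subalgebra.  So we may assume that
$G$ is a Lie group.

Let $\rho\in\cV$.  For each $j$, either $\rho_j=0$, or $0\notin\Newt(f_j)$ by
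Proposition~\ref{prop:newton}.  In both cases $\CT(\rho_jh_jf_j^m)=0$ for large
$m$, by \eqref{eq:escape}.  Summing over $j$, and letting $\rho$ run through a
basis of $\cV$, gives $hf^m\in M_\cV$ for large $m$.

If $X$ is connected, its only idempotents are $0$ and $1$.  Since
$M_\cV\neq\cR(X)$, condition \eqref{eq:idempotent} then means that
$1\notin M_\cV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Take $\cV=\C$ in Theorem~\ref{thm:cofinite}.  A nonzero idempotent has positive
integral, so \eqref{eq:idempotent} holds automatically.  Thus (i) and (ii) are
equivalent.  Lemma~\ref{lem:topology} gives the equivalence with (iii).
\end{proof}

\section{Arbitrary actions}\label{sec:reynolds}

We begin with a Lie group $G$ and a finitely generated $G$-algebra $A$.  Write
$J=J_A$, a $G$-stable ideal, and let $Y$ be the maximal spectrum of $A$.  The
action extends to a rational action of the reductive group $G_\C$, with the
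same invariants and the same stable subspaces.  The zero set of $J$ in $Y$ is
the fixed locus of $S$.

\begin{lemma}[Closed orbits]\label{lem:closed}
Every element of $J\cap A^G$ is nilpotent if and only if $S$ fixes every closed
$G_\C$-orbit in $Y$ pointwise.
\end{lemma}

\begin{proof}
Suppose that $J$ vanishes on all closed orbits.  An invariant is constant on
each orbit closure, and each orbit closure contains a closed orbit.  So every
element of $J\cap A^G$ vanishes on $Y$, and is nilpotent.

Suppose instead that $J$ does not vanish on some closed orbit $O$.  The zero
set of $J$ is $G_\C$-stable, hence disjoint from $O$.  Thus some $a\in J$
equals $1$ on $O$.  Then $\cI_A(a)\in J\cap A^G$ also equals $1$ on $O$, and is
not nilpotent.
\end{proof}

\begin{proposition}[Lifting a counterexample]\label{prop:lift}
If $S$ acts nontrivially on a closed orbit $O\subseteq Y$, there are
$P,Q\in A$ with $\cI_A(P^m)=0$ and $\cI_A(QP^m)\neq0$ for all $m\geq1$.
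\end{proposition}

\begin{proof}
The orbit $O$ is affine, so its stabilizers are reductive by Matsushima's
criterion \cite{Matsushima1960}.  Every compact subgroup of $G_\C$ is conjugate
into $G$.  We can therefore choose a point of $O$ whose stabilizer $K$ has
$H=K\cap G$ as a maximal compact subgroup.  Then $H$ is Zariski dense in $K$,
and
\[
 \C[O]=\C[G_\C]^K=\cR(G)^H=\cR(X),\qquad X=G/H.
\]
Restriction to $O$ is thus an equivariant surjective homomorphism
$\pi:A\to\cR(X)$ with $\pi\circ\cI_A=\cI_X\circ\pi$.  Since $S$ acts
nontrivially on $\C[O]$, the space $X$ is not toral.

Let $u_0\in\cR(X)$ be given by Lemma~\ref{lem:highest}.  By complete
reducibility, $\pi$ has an equivariant linear section.  Applying it to $u_0$
and $\bar u_0$ gives elements $u,v\in A$ satisfying \eqref{eq:uv}.  For the
pair \eqref{eq:pair}, Theorem~\ref{thm:coefficient} with $\lambda=\cI_A$ gives
$\cI_A(P^m)=0$ and
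\[
 \pi\bigl(\cI_A(QP^m)\bigr)=\pi\bigl(\cI_A(u^mv^m)\bigr)
 =\cI_X(|u_0|^{2m})>0.\qedhere
\]
\end{proof}

\begin{proposition}[Eventual vanishing]\label{prop:vanishing}
If every element of $J\cap A^G$ is nilpotent, then $\ker\cI_A$ is a Mathieu
subspace of $A$.
\end{proposition}

\begin{proof}
We first reduce to the case where $S$ acts trivially on $Y$.  The Rees algebra
$\bigoplus_{k\geq0}J^k$ is a finitely generated $G$-algebra.  By Hilbert's
finiteness theorem, its invariant ring $\bigoplus_k(J^k\cap A^G)$ has finitely
many homogeneous generators.  Those of positive degree are nilpotent by
hypothesis.  Hence $J^k\cap A^G=0$ for some $k$.  It follows that
$\cI_A(a)=0$ if and only if the image of $a$ in $A/J^k$ has average zero.  We
may therefore replace $A$ by $A/J^k$.  Then $J$ is nilpotent, so $S$ fixes
every point of $Y$.

Let $f\in A$ satisfy $\cI_A(f^m)=0$ for all $m\geq1$.  Decompose it under the
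torus $Z$ as $f=\sum_{\chi\in\Lambda}f_\chi$, where $\Lambda$ is a finite set
of characters, viewed in a Euclidean space, and $zf_\chi=\chi(z)f_\chi$.  Call
a nonempty subset $\Sigma\subseteq\Lambda$ \emph{balanced} if its convex hull
contains $0$.  We claim that
\begin{equation}\label{eq:balanced}
 \prod_{\chi\in\Sigma}f_\chi\ \text{ is nilpotent for every balanced }\Sigma.
\end{equation}
Fix $y\in Y$.  The function $g\mapsto f(gy)$ belongs to $\cR(G/S)$, and its
$m$th moment is $\cI_A(f^m)(y)=0$.  The space $G/S$ is toral, so
Proposition~\ref{prop:newton} applies with $\cV=\C$.  It shows that $0$ lies
outside the Newton polytope of
\[
 z\longmapsto f(zy)=\sum_{\chi\in\Lambda}f_\chi(y)\,\chi(z)^{-1}.
\]
Thus every balanced $\Sigma$ contains a character $\chi$ with $f_\chi(y)=0$.
As $y$ was arbitrary, \eqref{eq:balanced} follows from the Nullstellensatz.

Choose $l\geq1$ such that the $l$th powers of all products in
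\eqref{eq:balanced} vanish.  Choose $\delta>0$ such that the convex hull of
each nonempty unbalanced subset of $\Lambda$ has distance at least $\delta$
from $0$.  Let $m>l|\Lambda|$, and consider a nonzero monomial
$\prod_\chi f_\chi^{m_\chi}$ in the expansion of $f^m$.  The set
$\{\chi:m_\chi\geq l\}$ is nonempty and cannot be balanced.  Hence the
character of this monomial satisfies
\[
 \Bigl\|\sum_\chi m_\chi\chi\Bigr\|
 \geq\delta\,(m-l|\Lambda|)-l\sum_{\chi\in\Lambda}\|\chi\|.
\]
The right side tends to infinity with $m$, while a fixed $h\in A$ involves only
finitely many characters of $Z$.  So for large $m$ the element $hf^m$ has no
$Z$-invariant component, and $\cI_A(hf^m)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reynolds}]
If $G$ is a Lie group and $A$ is finitely generated, combine
Lemma~\ref{lem:closed} with Propositions~\ref{prop:lift}
and~\ref{prop:vanishing}.  In general, $A$ is the directed union of its
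finitely generated $G$-stable subalgebras $B$.  The operator $\cI_A$ restricts
to $\cI_B$, and $J_A=\bigcup_BJ_B$.  Hence each of (i) and (ii) holds for $A$
if and only if it holds for every $B$.  On each $B$ the group acts through a
Lie quotient, and by Lemma~\ref{lem:lie} passing to that quotient does not
change $J_B$.
\end{proof}

\begin{corollary}[Linear actions]
Let $G$ be a compact connected semisimple Lie group and $V$ a
finite-dimensional complex representation with $V^G=0$.  The kernel of the
Reynolds operator on $\C[V]$ is a Mathieu subspace if and only if
$\C[V]^G=\C$.
\end{corollary}

\begin{proof}
Here $S=G$, and $J$ is the maximal ideal of the origin.
\end{proof}

\section{Further remarks}

\begin{remark}[Class functions]
Mathieu's original statement does hold, on every compact connected Lie group
$G$, when $f$ is a class function.  Let $T$ be a maximal torus.  By Weyl's
integration formula there is a Laurent polynomial $\rho$ with $\CT(\rho)=1$
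such that $\cI_G(\varphi)=\CT(\rho\,\varphi|_T)$ for all representative class
functions $\varphi$.  If all positive moments of $f$ vanish, then
Proposition~\ref{prop:separation} with $\ell=1$ and Theorem~\ref{thm:dvdk} give
$0\notin\Newt(f|_T)$.  Averaging $h$ over conjugation and using
\eqref{eq:escape}, we get $\cI_G(hf^m)=0$ for large $m$.  If $G$ is semisimple,
every Weyl orbit has barycenter $0$, so in fact $f=0$.
\end{remark}

\begin{remark}[Noncompact groups]
Complex reductive groups, connected or not, are covered by
Theorem~\ref{thm:reynolds}.  For an arbitrary topological group $\Gamma$,
consider the algebra spanned by the coefficients of its finite-dimensional
continuous unitary representations, with its invariant mean.  This is the
algebra of representative functions on the Bohr compactification, with the Haar
integral.  A subgroup of $U(n)$ is virtually abelian exactly when its closure
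has abelian identity component.  By Theorem~\ref{thm:classification}, the
kernel of the mean is therefore a Mathieu subspace if and only if every such
representation of $\Gamma$ has virtually abelian image.
\end{remark}

\begin{remark}[Scope]
Our results concern commutative algebras that carry the action of the group.
They do not classify double coset spaces $H_1\backslash G/H_2$, on which no
action need survive, and they do not treat noncommutative algebras.
\end{remark}

\section*{AI disclosure}

This paper, including its proofs, was produced by an AI system.  No proof
depends on machine computation.

\end{document}
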